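\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[T1]{fontenc}
\usepackage[unicode]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{clm}{Claim}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Mek}{\mathsf{M}}
\DeclareMathOperator*{\Avg}{\mathbb{E}}

\title{Mekler groups and $\omega$-categorical theories\\without distal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We show that Mekler's construction does not preserve the existence of a distal expansion:
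    There is a distal nice graph none of whose Mekler groups has a distal expansion.
    This answers a question of Boissonneau, Papadopoulos, and Touchard.
    The proof rests on a general obstruction: for distinct primes $\ell$ and $p$, no distal structure interprets an injection from an infinite $\F_\ell$-vector space into an $\F_p$-vector space.
    Furthermore, we construct an $\omega$-categorical stable theory with no distal expansion, and we obtain a strongly minimal theory with no distal expansion and no infinite definable field.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\subsection*{Introduction}

Distal theories, introduced by Simon \cite{SimonDistal}, are the NIP theories in which no stable behavior occurs.
Their definable relations share much of the combinatorics of semialgebraic sets, notably the strong Erd\H{o}s--Hajnal property \cite{CSreg}.
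Such properties pass to reducts, although distality does not.
One therefore wants to know which NIP theories have distal expansions, and which constructions preserve their existence.

On the negative side, Chernikov and Starchenko \cite{CSreg} proved that no distal structure interprets an infinite field of positive characteristic, and Chernikov and Westhead \cite{CW} extended this to higher-arity distality.
Sparse expander graphs provide another obstruction (see \cite{JNOS}).
In each of these cases, some definable relation violates a form of the strong Erd\H{o}s--Hajnal property.
On the positive side, Aschenbrenner, Chernikov, Gehret, and Ziegler \cite{ACGZ} established transfer theorems for pure short exact sequences of abelian groups and for finitely ramified henselian valued fields.
Okura \cite{Okura} then settled the case of ordered abelian groups, using natural valuations $\mathfrak{s}_p$ on the vector spaces $G/pG$:
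\begin{quote}
    Distality of an ordered abelian group $G$ is equivalent to the existence, for each prime $p$, of a finite bound on the ribs of $\mathfrak{s}_p$.
    A distal expansion of the theory of $G$ can always be obtained by refining the valuations until all ribs have prime size.
\end{quote}

Motivated by this result, we study distal expansions for Mekler's construction \cite{Mekler}.
For an odd prime $p$, the construction turns a so-called nice graph $\Gamma$ into a group $\Mek_p(\Gamma)$ of nilpotency class $2$ and exponent $p$ which interprets $\Gamma$.
It preserves stability, NIP, and many other dividing lines, and it is the standard way of realizing model-theoretic properties in pure groups.
Boissonneau, Papadopoulos, and Touchard proved a general transfer theorem of this kind, and asked the following \cite[Question 4.29]{BPT}:
\begin{quote}
    If a nice graph has a distal expansion, must its Mekler group have one?
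\end{quote}
Our first main result gives a negative answer, even for graphs that are themselves distal.

\begin{thm*}
    There is a distal nice graph $\Gamma$ such that $\Mek_p(\Gamma)$ has no distal expansion for any odd prime $p$.
    The same conclusion holds for the point-line incidence graph of an infinite projective space over $\F_2$, which is $\omega$-stable and has a distal expansion.
\end{thm*}

The reason is that these groups bring vector spaces of two different characteristics into contact.
In a distal structure this cannot happen.

\begin{thm*}
    Let $\ell \neq p$ be primes.
    A structure which interprets an infinite $\F_\ell$-vector space $W$, an $\F_p$-vector space $V$, and an injective map $W \to V$ has no distal expansion.
\end{thm*}

Nothing is assumed about the map apart from injectivity, and each of the two spaces has a distal expansion on its own.
The proof shows that finite analogues of two features of Okura's theorem, refined valuations and bounded ribs, appear in \emph{every} distal expansion of a vector space over a prime finite field.
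First, NIP alone provides arbitrarily large finite subspaces of $W$ with a valuation whose ribs have size $\ell$, such that every linear automorphism acting trivially on the ribs is an elementary map.
This produces automorphisms with long orbits of $\ell$-power length.
Second, distality provides every finite subspace of $V$ with an invariant valuation whose ribs have uniformly bounded size.
Hence, up to a bounded factor, finite orbits of automorphisms in $V$ have $p$-power length.
A definable injection $W \to V$ makes these two statements contradictory.

Because this obstruction needs no field, it also applies in $\omega$-categorical theories, where no infinite field is interpretable.
Simon \cite{SimonRank} conjectured that every NIP structure homogeneous in a finite relational language is interpretable in a distal structure of the same kind.
Onshuus and Simon \cite{OS} obtained distal expansions for all such structures that are rosy, and in particular for the stable ones.
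We show that finite homogeneity cannot be weakened to $\omega$-categoricity here, even if arbitrary distal expansions are allowed.

\begin{thm*}
    There is an $\omega$-categorical stable expansion of the group $(\mathbb{Z}/6\mathbb{Z})^{(\omega)}$ by one unary predicate which has no distal expansion.
    There is also a strongly minimal theory which has no distal expansion and defines no infinite field.
\end{thm*}

We know of no earlier $\omega$-categorical NIP theory without a distal expansion.
Simon's conjecture itself is not decided by our example.
Nor do we decide whether $\Mek_p(\Gamma)$ has a distal expansion when $\Gamma$ has a distal expansion by a linear order, as is suggested in \cite{BPT}; our graphs have no such expansion.

Let us indicate the origins of the ingredients.
Shelah and Simon \cite{ShS} proved that an infinite $\F_2$-vector space has no NIP expansion by a linear order.
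Our first step is a strengthening of this, derived from the $f$-generic types of Hrushovski and Pillay \cite{HP}.
The second step combines a packing argument, familiar from arithmetic regularity for sets of bounded VC-dimension \cite{AFZ}, with a second moment computation of the kind used for quasirandom groups \cite{Gowers}.
The $\omega$-categorical example adapts Hrushovski's construction of a stable $\omega$-categorical pseudoplane (see \cite{Wagner}), including his choice of an irrational parameter.
The strongly minimal example is an instance of his fusion \cite{Fusion}.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes notation and lists the facts we quote.
Section~\ref{sec:mekler} reviews Mekler groups and describes our two graphs.
In Section~\ref{sec:obstruction} we prove the obstruction and apply it to Mekler groups.
The strongly minimal and $\omega$-categorical examples are given in Section~\ref{sec:stable}.

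\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Notation}

Theories are complete and possibly many-sorted, and we work in a sufficiently saturated and strongly homogeneous monster model $\mathbb{M}$.
Interpretations may use parameters.
A structure \emph{has a distal expansion} if some model of its theory can be expanded to a distal structure.
An \emph{elementary permutation} of a finite set $X \subseteq \mathbb{M}$ is a permutation of $X$ that extends to an automorphism of $\mathbb{M}$.

The \emph{density} of a subset $D$ of a nonempty finite set $X$ is $|D|/|X|$, and $d_X(D,D')$ is the density of the symmetric difference of $D$ and $D'$.
The symbol $\Avg$ denotes the average over a finite set.
For a formula $\varphi(x;\overline{y})$, we write $\varphi(X;\overline{b})$ for the set of elements of $X$ satisfying $\varphi(x;\overline{b})$.

We order valuations as in \cite{Okura}.
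Thus a \emph{valuation} on an $\F_p$-vector space $A$ is a surjection $v \colon A \to I \cup \{-\infty\}$, with $I$ linearly ordered, such that $v(a) = -\infty$ exactly when $a = 0$, and $v(a+b) \leq \max\{v(a),v(b)\}$.
The \emph{rib} at $i \in I$ is the quotient $\{a \mid v(a) \leq i\}/\{a \mid v(a) < i\}$.
We call $v$ \emph{refined} if every rib has size $p$.
For finite $A$, a valuation amounts to a chain of subspaces $0 = A_0 \subsetneq \dots \subsetneq A_n = A$, with ribs $A_i/A_{i-1}$.
A linear automorphism \emph{preserves} the valuation if it maps each $A_i$ onto itself.

\begin{rmk}\label{rmk:unipotent}
    If a linear automorphism $u$ of a finite $\F_p$-vector space preserves a valuation and acts trivially on its ribs, then its order is a power of $p$.
    Indeed, $u-1$ is nilpotent, and $u^{p^j}-1 = (u-1)^{p^j}$.
\end{rmk}

\subsection{Generalities on distality and NIP}

We use distality through the following characterization.

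\begin{fact}[{\cite[Theorem 21]{ExtII}}]\label{fact:honest}
    A theory is distal if and only if for every formula $\varphi(\overline{x};\overline{y})$ there is a formula $\theta(\overline{x};\overline{y}_1,\dots,\overline{y}_s)$ with the following property.
    For every $\overline{a}$ and every finite set $B$ of $\overline{y}$-tuples with $|B| \geq 2$, some instance of $\theta$ with parameters from $B$ holds of $\overline{a}$ and implies the $\varphi$-type of $\overline{a}$ over $B$.
\end{fact}

\begin{fact}[see {\cite[Sections 1 and 2.1]{ACGZ}}]\label{fact:basic}
    \leavevmode
    \begin{enumerate}
        \item Distal theories have NIP.
        \item Distality is preserved by naming constants, by adding imaginary sorts, and by bi-interpretability.
        A structure interpretable in a distal structure has a distal expansion.
        \item For every prime $p$, there is an infinite $\F_p$-vector space with a refined valuation which is distal as a valued vector space, namely the Hahn product of copies of $\F_p$ over $\mathbb{Q}$.
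    \end{enumerate}
\end{fact}

We also need two consequences of NIP.
The first is the packing lemma for families of finite VC-dimension.

\begin{fact}[{\cite{Haussler}}]\label{fact:packing}
    Let $\varphi(x;\overline{y})$ have NIP and let $\eta > 0$.
    There is an integer $L$ such that, for every nonempty finite set $X$, the family of all sets $\varphi(X;\overline{b})$ can be partitioned into at most $L$ classes of $d_X$-diameter at most $\eta$.
\end{fact}

The second holds for all definably amenable groups, and we state it for abelian ones.

\begin{fact}[{\cite[Section 5]{HP}; see also \cite[Chapter 8]{Guide}}]\label{fact:fgeneric}
    Let $W$ be a $\emptyset$-definable abelian group in an NIP theory.
    Then $W$ has a smallest type-definable subgroup $W^{00}$ of bounded index, and it is type-definable over $\emptyset$.
    There are a small model $M$ and a global type $q$ in $W$ all of whose translates are invariant under $\mathrm{Aut}(\mathbb{M}/M)$.
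    For any such $q$, we have $q+b = q$ for all $b \in W^{00}$.
\end{fact}

\section{Review on Mekler groups}
\label{sec:mekler}

\subsection{The construction}

A graph with at least two vertices is \emph{nice} if it has no cycles of length $3$ or $4$, and for all distinct vertices $a,b$ some third vertex is adjacent to $a$ but not to $b$.
In the absence of such cycles, the last condition holds as soon as every vertex has degree at least $2$.
Indeed, given two neighbors of $a$, either $b$ is one of them and is not adjacent to the other, or $b$ is distinct from both and is adjacent to at most one.

\begin{dfn}[{\cite{Mekler}}]
    Let $\Gamma$ be a nice graph and $p$ an odd prime.
    The \emph{Mekler group} $\Mek_p(\Gamma)$ is presented, in the variety of groups of exponent $p$ and class at most $2$, by the vertices of $\Gamma$ as generators and the relations $[a,b] = 1$ for adjacent $a,b$.
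\end{dfn}

Let $G = \Mek_p(\Gamma)$ and $V = G/[G,G]$.
The vertices form an $\F_p$-basis of $V$, and the commutators of the unordered pairs of distinct non-adjacent vertices form a basis of $[G,G]$ (see \cite[Appendix A.3]{Hodges}).
Whether two elements of $G$ commute depends only on their images $x = \sum_a x_a a$ and $y = \sum_a y_a a$ in $V$.
They commute if and only if
\begin{equation}\label{eq:commute}
    x_a y_b = x_b y_a \quad \text{for all non-adjacent vertices $a,b$},
\end{equation}
and we then say that $x$ and $y$ commute.
The next lemma is a form of Mekler's interpretation of $\Gamma$ in $G$.
We give the short proof, as we need to know how the vertices sit inside $V$.

\begin{lem}\label{lem:mekler}
    Let $\Gamma$ be a nice graph in which every vertex has degree at least $2$.
    Then $G = \Mek_p(\Gamma)$ interprets the structure consisting of the graph $\Gamma$, the vector space $V$, and the relation ``$x \in V$ is a nonzero multiple of the vertex $a$''.
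\end{lem}

\begin{proof}
    We first show that a nonzero $x \in V$ is a multiple of a vertex if and only if it commutes with two elements that do not commute with each other.
    For a multiple of a vertex $a$, take two neighbors of $a$; they are not adjacent.

    Suppose that the support $S$ of $x$ has at least two elements.
    Let $S_1,\dots,S_r$ be the connected components of the complement of the graph induced on $S$, and let $x^i = \sum_{a \in S_i} x_a a$.
    As there are no $4$-cycles, at most one vertex $c \notin S$ is adjacent to all of $S$.
    If $y$ commutes with $x$, then \eqref{eq:commute} shows that $y_a/x_a$ is constant on each $S_i$, and that $y_b = 0$ for every $b \notin S$ other than $c$.
    So $y$ is a linear combination of $x^1,\dots,x^r$ and, if it exists, $c$.
    These vectors commute pairwise, because their supports are completely joined to one another.
    This proves the equivalence.

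    The group $G$ is not abelian, so an element with support of size at least $2$ is not central.
    A nonzero multiple of a vertex $a$ is not central either, since some vertex is at distance $2$ from $a$.
    Hence $[G,G]$ is the center of $G$, and $V$ is interpretable.
    The vertices now correspond to the proportionality classes of a definable subset of $V$, and two distinct vertices are adjacent if and only if they commute.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:stable}
    Let $W$ be an infinite $\F_2$-vector space.
    Call the nonzero elements of $W$ \emph{points}, and the sets $\{x,y,x+y\}$, for distinct points $x,y$, \emph{lines}.
    Let $\Gamma_1$ be the bipartite incidence graph of points and lines.
    Two points lie on exactly one line and all degrees are at least $3$, so $\Gamma_1$ is nice.
    Being interpretable in $W$, it is $\omega$-stable, and it has a distal expansion by Fact~\ref{fact:basic}.

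    Conversely, the points are the vertices of degree greater than $3$, and the sum of two distinct points is the third point on their line.
    Thus $\Gamma_1$ interprets $(W,+)$ in such a way that $W \setminus \{0\}$ is a definable set of vertices.
\end{ex}

\begin{ex}\label{ex:distal}
    Let $(W,+,v)$ be a distal infinite $\F_2$-vector space with a refined valuation.
    Since the ribs have size $2$, on each line two points have the same value and the third has a smaller value.
    Form $\Gamma_2$ from $\Gamma_1$ by subdividing once, for each line, the edge that joins it to its point of smallest value.
    This creates no short cycles and leaves all degrees at least $2$, so $\Gamma_2$ is nice.

    In $\Gamma_2$, the new vertices, the lines, and the points have degree $2$, degree $3$, and infinite degree, respectively.
    So incidence is definable, and $\Gamma_2$ interprets $(W,+)$ as in Example~\ref{ex:stable}.
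    For distinct points $x,y$, we have $v(x) < v(y)$ if and only if the edge between $x$ and $\{x,y,x+y\}$ was subdivided.
    Moreover, every vertex is uniformly definable from two points.
    Hence $\Gamma_2$ is bi-interpretable with $(W,+,v)$, and is therefore distal.
\end{ex}

\section{Proof of the obstruction}
\label{sec:obstruction}

For the application to Mekler groups, we prove the obstruction for finite correspondences and not only for injections.

\begin{thm}\label{thm:obstruction}
    Let $\ell \neq p$ be primes and $k \geq 1$.
    Suppose that a structure interprets an infinite $\F_\ell$-vector space $W$, an $\F_p$-vector space $V$, and a relation $R \subseteq W \times V$ such that:
    \begin{itemize}
        \item every element of $W$ is related to at least one and at most $k$ elements of $V$;
        \item every element of $V$ is related to at most $k$ elements of $W$.
    \end{itemize}
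    Then the structure has no distal expansion.
\end{thm}

We treat $W$ in Section~\ref{sec:refined} and $V$ in Section~\ref{sec:bounded}, and compare them in Section~\ref{sec:compare}.

\subsection{Refined valuations}
\label{sec:refined}

The following proposition says that, on suitable subspaces, an NIP theory sees no more than a refined valuation with named ribs.

\begin{prop}\label{prop:refined}
    Let $W$ be an infinite $\emptyset$-definable $\F_\ell$-vector space in an NIP theory, and let $n \geq 1$.
    There are a subspace $B \subseteq W$ of dimension $n$ and a refined valuation on $B$ such that every linear automorphism of $B$ which preserves the valuation and acts trivially on its ribs is elementary.
\end{prop}

\begin{proof}
    Take $M$ and $q$ as in Fact~\ref{fact:fgeneric}.
    Since $W^{00}$ has bounded index, $q$ concentrates on one of its cosets.
    After translating $q$, we may assume that this coset is $W^{00}$.
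    The group $W^{00}$ is infinite and stabilizes $q$, so $q$ is not realized, and hence contains no algebraic formula.

    Let $w_1,\dots,w_n$ be a Morley sequence of $q$ over $M$, and let $B_i$ be the span of $w_1,\dots,w_i$.
    Thus $w_i$ realizes $q|_{MB_{i-1}}$.
    In particular, $w_i \in W^{00} \setminus B_{i-1}$.
    So the chain $B_0 \subsetneq \dots \subsetneq B_n$ is a refined valuation on $B = B_n$, and $B \subseteq W^{00}$.

    Let $u$ be as in the statement, so that $u(w_i) = w_i+b_i$ with $b_i \in B_{i-1}$.
    Then $u(w_i)$ realizes the restriction of $q+b_i = q$ to $MB_{i-1}$, a set which contains $u(w_1),\dots,u(w_{i-1})$.
    Hence $u(w_1),\dots,u(w_n)$ is again a Morley sequence of $q$ over $M$.
    As $q$ is $M$-invariant, the two sequences have the same type.
    Therefore $u$ is elementary.
\end{proof}

\begin{rmk}
    A finite set with a nontrivial elementary permutation carries no $\emptyset$-definable linear order.
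    So Proposition~\ref{prop:refined} recovers the theorem of Shelah and Simon \cite{ShS} mentioned in the introduction, and shows that neither $\Gamma_1$ nor $\Gamma_2$ has an NIP expansion by a linear order.
\end{rmk}

\subsection{Bounded ribs}
\label{sec:bounded}

Throughout this section, $V$ is a $\emptyset$-definable $\F_p$-vector space in a distal theory.
Note that every elementary permutation of a finite subspace of $V$ is linear.

\begin{prop}\label{prop:bounded}
    There is an integer $N$ such that every finite subspace $A \subseteq V$ has a valuation which is preserved by all elementary permutations of $A$ and whose ribs have size at most $N$.
\end{prop}

We begin by showing that large finite sets can be split by instances of a single formula.
This also follows from the results of \cite{CSreg}, but a direct argument is short.

\begin{lem}\label{lem:split}
    There are a formula $\theta(x;\overline{z})$, a real number $\varepsilon > 0$, and an integer $n_0$ such that, for every finite $X \subseteq V$ with $|X| \geq n_0$, some set $\theta(X;\overline{c})$ has density between $\varepsilon$ and $1/2$.
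\end{lem}

\begin{proof}
    Let $\theta(x;y_1,\dots,y_s)$ be given by Fact~\ref{fact:honest} for the formula $x = y$.
    Choose $m > \max\{s,1\}$ with $m^s 2^{s-m} < 1/2$, and put $n_0 = 2m$ and $\varepsilon = 1/(2m^s)$.

    Pick $b_1,\dots,b_m \in X$ independently and uniformly at random, and let $B = \{b_1,\dots,b_m\}$.
    Call the sets $\theta(X;b_{i_1},\dots,b_{i_s})$ \emph{cells}.
    For fixed indices $i_1,\dots,i_s$, at least $m-s$ of the $b_j$ are independent of the corresponding cell.
    So the probability that this cell has density greater than $1/2$ and misses $B$ is at most $2^{s-m}$.
    The probability that $b_1 = b_2$ is less than $1/2$.
    Hence there is a choice for which $|B| \geq 2$ and every cell missing $B$ has density at most $1/2$.

    By the choice of $\theta$, the cells missing $B$ cover $X \setminus B$, which has density at least $1/2$.
    There are at most $m^s$ cells, so one of those missing $B$ has density at least $\varepsilon$.
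\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
    Take $\theta$, $\varepsilon$, and $n_0$ from Lemma~\ref{lem:split}.
    Let $L$ be given by Fact~\ref{fact:packing} for $\eta = \varepsilon/2$ and the formula $\theta(x-y;\overline{z})$, with parameter variables $y,\overline{z}$.
    Put $N = \max\{n_0,p^{4L}\}$.

    Let $A$ be a nonzero finite subspace, and let $U$ be the group of its elementary permutations.
    This group permutes the characters $\chi \colon A \to \mathbb{C}^\times$ by composition.

    \setcounter{clm}{0}
    \begin{clm}
        If $|A| \geq n_0$, then some nontrivial character has a $U$-orbit of size at most $4L$.
    \end{clm}

    We first deduce the proposition from the claim.
    If $|A| \geq n_0$, let $A'$ be the intersection of the kernels of the characters in such an orbit.
    Otherwise, let $A' = 0$.
    In both cases $A'$ is a proper $U$-invariant subspace of index at most $N$.
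    By induction on the dimension, $A'$ has a chain of subspaces as required.
    Elements of $U$ restrict to elementary permutations of $A'$, so they preserve this chain.
    Adding $A$ at the top gives the desired valuation.

    \begin{proof}[Proof of Claim 1]\renewcommand{\qedsymbol}{$\blacksquare_{\mathrm{Claim}}$}
        Choose $D = \theta(A;\overline{c})$ of density $\rho \in [\varepsilon,1/2]$, and let $f = 1_D-\rho$.
        We use the inner product $\langle h,h' \rangle = \Avg_{x \in A} h(x)\overline{h'(x)}$, for which $\|f\|^2 = \rho(1-\rho) \geq \varepsilon/2$.
        Let $H$ be the group of permutations $x \mapsto u(x)+a$ of $A$, where $u \in U$ and $a \in A$.
        Write $gf = f \circ g^{-1}$ for $g \in H$.
        We estimate
        \[
            S = \Avg_{g \in H} |\langle gf,f \rangle|^2
        \]
        in two ways.

        Let $g(x) = u(x)+a$, and let $\sigma$ be an automorphism of $\mathbb{M}$ extending $u$.
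        Then $gD$ is the set of $x \in A$ satisfying $\theta(x-a;\sigma(\overline{c}))$.
        By the choice of $L$, there is a subset of $H$ of size at least $|H|/L$ for which the sets $gD$ are pairwise within distance $\varepsilon/2$.
        The group $H$ preserves $d_A$.
        Multiplying this subset on the left by the inverse of one of its members, we obtain at least $|H|/L$ elements $g$ with $d_A(gD,D) \leq \varepsilon/2$.
        For each of them,
        \[
            \langle gf,f \rangle = \|f\|^2 - \tfrac12 \|gf-f\|^2 = \|f\|^2 - \tfrac12 d_A(gD,D) \geq \tfrac12 \|f\|^2 .
        \]
        Hence $S \geq \|f\|^4/(4L)$.

        For the upper bound, write $\widehat{f}(\chi) = \langle f,\chi \rangle$.
        If $g(x) = u(x)+a$, then $\widehat{gf}(\chi) = \overline{\chi(a)}\,\widehat{f}(\chi \circ u)$.
        Using Parseval's identity and then averaging over $a$, we get
        \[
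            S = \sum_{\chi} |\widehat{f}(\chi)|^2 \Avg_{u \in U} |\widehat{f}(\chi \circ u)|^2 .
        \]
        The trivial character contributes nothing, since $f$ has mean zero.
        Let $r$ be the least size of the orbit of a nontrivial character.
        For nontrivial $\chi$, the inner average is the average of $|\widehat{f}|^2$ over the orbit of $\chi$, so it is at most $\|f\|^2/r$.
        Thus $S \leq \|f\|^4/r$, and therefore $r \leq 4L$.
    \end{proof}

    The proposition follows.
\end{proof}

\subsection{Comparing the characteristics}
\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
    Suppose that there is a distal expansion, and work in its monster model.
    The given structure embeds elementarily into the reduct of this model.
    After naming finitely many constants and adding imaginary sorts, we may assume that $W$, $V$, and $R$ are $\emptyset$-definable; the theory remains distal by Fact~\ref{fact:basic}.
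    Let $N$ be given by Proposition~\ref{prop:bounded} for $V$, and fix $n > N!\,k!$.

    Take $B \subseteq W$ as in Proposition~\ref{prop:refined}, with a basis $w_1,\dots,w_n$ of strictly increasing values.
    Define a linear automorphism $u$ of $B$ by $u(w_1) = w_1$ and $u(w_i) = w_i+w_{i-1}$ for $i > 1$.
    It preserves the valuation and acts trivially on the ribs, so it extends to an automorphism $\sigma$ of $\mathbb{M}$.
    Let $t$ be the length of the orbit of $w_n$ under $\sigma$.
    By Remark~\ref{rmk:unipotent}, $t$ is a power of $\ell$.
    Since $(u-1)^i w_n = w_{n-i}$ for $i < n$, the orbit spans $B$, and hence $t \geq n$.

    Let $A \subseteq V$ be the span of all elements related to some element of $B$.
    This is a finite subspace with $\sigma(A) = A$.
    So $\sigma$ preserves a valuation on $A$ whose ribs have size at most $N$, and $\sigma^{N!}$ acts trivially on these ribs.
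    By Remark~\ref{rmk:unipotent}, there is $j$ such that $\tau = \sigma^{N!\,p^j}$ fixes $A$ pointwise.

    Choose $a \in A$ related to $w_n$.
    The automorphism $\tau$ permutes the at most $k$ elements of $W$ related to $a$, so $\tau^{k!}(w_n) = w_n$.
    Thus $t$ divides $N!\,p^j\,k!$.
    As $t$ is prime to $p$, it divides $N!\,k!$.
    This contradicts $t \geq n$.
\end{proof}

We can now answer the question of Boissonneau, Papadopoulos, and Touchard.

\begin{cor}\label{cor:mekler}
    Let $\Gamma$ be the $\omega$-stable nice graph $\Gamma_1$ or the distal nice graph $\Gamma_2$.
    Then $\Gamma$ has a distal expansion, but $\Mek_p(\Gamma)$ has none for any odd prime $p$.
\end{cor}

\begin{proof}
    The first assertion was noted in Examples~\ref{ex:stable} and~\ref{ex:distal}.
    By these examples and Lemma~\ref{lem:mekler}, the group $G = \Mek_p(\Gamma)$ interprets the $\F_2$-vector space $W$, the $\F_p$-vector space $V = G/[G,G]$, and the relation $R$ which relates $0$ to $0$ and relates each point $w$ to the $p-1$ nonzero multiples of the vertex $w$ in $V$.
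    Each element of $V$ is related to at most one element of $W$.
    Theorem~\ref{thm:obstruction} applies with $\ell = 2$ and $k = p-1$.
\end{proof}

\section{Stable theories without distal expansions}
\label{sec:stable}

Fix primes $\ell \neq p$.
In this section, we find stable structures of two further kinds to which Theorem~\ref{thm:obstruction} applies.

\subsection{A strongly minimal example}

Here the construction is already available, and we only quote it.

\begin{fact}\label{fact:fusion}
    Let $T_1$ and $T_2$ be strongly minimal theories in disjoint countable languages, in which Morley degree is definable in families.
    \begin{enumerate}
        \item \textup{(\cite{Fusion})} The union $T_1 \cup T_2$ has a strongly minimal completion, called a fusion.
        \item \textup{(\cite{BMPW})} In this fusion, every connected definable group has a homomorphism with virtually central kernel into a product of groups interpretable in $T_1$ and in $T_2$.
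    \end{enumerate}
\end{fact}

\begin{thm}
    The fusion of the theories of infinite $\F_\ell$-vector spaces and infinite $\F_p$-vector spaces is strongly minimal, defines no infinite field, and has no distal expansion.
\end{thm}

\begin{proof}
    Both theories are strongly minimal and $\omega$-categorical, so Morley degree is definable and Fact~\ref{fact:fusion} applies.
    The two vector spaces have the same underlying set, so we may use Theorem~\ref{thm:obstruction} with equality as $R$.

    Both theories are one-based, so the groups interpretable in them are virtually abelian \cite{HPweak}.
    If an infinite field $K$ were definable in the fusion, Fact~\ref{fact:fusion} (2) would make a quotient of $\mathrm{SL}_2(K)$ by a finite normal subgroup virtually abelian.
    This is impossible, because $\mathrm{PSL}_2(K)$ is infinite and simple.
\end{proof}

\subsection{An amalgamation class}

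The rest of the paper is devoted to the following theorem.

\begin{thm}\label{thm:categorical}
    There is an $\omega$-categorical stable structure $(W,V,e)$, where $W$ is an infinite $\F_\ell$-vector space, $V$ is an $\F_p$-vector space, and $e \colon W \to V$ is injective.
    It has no distal expansion.
\end{thm}

Such a structure is bi-interpretable with the group $W \times V$ expanded by a predicate for the graph of $e$.
For $\ell = 2$ and $p = 3$, this gives the statement in the introduction.

From now on, a \emph{structure} is a triple $A = (W_A,V_A,e)$ consisting of an $\F_\ell$-vector space, an $\F_p$-vector space, and an arbitrary map $e \colon W_A \to V_A$ with $e(0) = 0$.
Finitely generated structures are finite.
We write $\langle B,C \rangle$ for the substructure generated by two substructures $B$ and $C$.
We call $B$ and $C$ \emph{free} if the family of vectors $e(w)$, indexed by $w \in (W_B+W_C) \setminus (W_B \cup W_C)$, is linearly independent over $V_B+V_C$.
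In that case $\langle B,C \rangle$ is determined up to isomorphism by $B$ and $C$ over $A = B \cap C$, and we call it their \emph{free amalgam} over $A$.
Free amalgams always exist: take $W_B \oplus_{W_A} W_C$ and $V_B \oplus_{V_A} V_C$, and adjoin to the latter a new basis vector $e(w)$ for each $w$ outside $W_B \cup W_C$.

Let $\{x\}$ denote the fractional part of a real number $x$.
For $0 < \alpha < 1$, put
\[
    \mu_\alpha(i) = \min_{1 \leq j \leq i} \frac{\{j\alpha\}}{j}, \qquad F_\alpha(n) = \sum_{i=1}^{n} \mu_\alpha(i).
\]
The following observation is due to Hrushovski (see \cite{Wagner}).

\begin{lem}\label{lem:alpha}
    There is an irrational $\alpha \in (0,1/2)$ for which $F_\alpha$ is unbounded.
\end{lem}

\begin{proof}
    Let $a/b \in (0,1/2)$ be rational, let $n \geq 1$, and suppose that $0 < a/b-\alpha < 1/(2bn)$.
    Then $\{j\alpha\} \geq 1/(2b)$ for $1 \leq j \leq n$, so $F_\alpha(n) \geq \sum_{i=1}^n 1/(2bi)$.
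    As the harmonic series diverges, for each integer $r$ the set of $\alpha$ with $\sup_n F_\alpha(n) > r$ contains a dense open subset of $(0,1/2)$.
    The Baire category theorem finishes the proof.
\end{proof}

Fix such an $\alpha$, and omit it from the notation.
For a finite structure $A$, define
\[
    \delta(A) = \alpha \dim W_A + \dim V_A - (|W_A|-1).
\]

\begin{lem}\label{lem:predimension}
    Let $B$ and $C$ be finite substructures of a structure.
    \begin{enumerate}
        \item The number $\delta(B)+\delta(C)-\delta(B \cap C)-\delta(\langle B,C \rangle)$ is a nonnegative integer, and it is zero if and only if $B$ and $C$ are free.
        \item If $B \subseteq C$ and $\delta(B) = \delta(C)$, then $B = C$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (1) Let $Z = (W_B+W_C) \setminus (W_B \cup W_C)$.
    By the dimension formula for sums of subspaces, the number in question is $|Z|$ minus the dimension of the span of $e(Z)$ over $V_B+V_C$.

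    (2) As $\alpha$ is irrational, $W_B = W_C$, and then $V_B = V_C$.
\end{proof}

A finite substructure $A$ of a structure $D$ is \emph{strong}, written $A \leq D$, if $\delta(A) \leq \delta(X)$ for every finite $X$ with $A \subseteq X \subseteq D$.
If $A \leq D$, then Lemma~\ref{lem:predimension} (1) gives
\begin{equation}\label{eq:strong}
    \delta(A \cap X) \leq \delta(X) \quad \text{for every finite substructure $X \subseteq D$.}
\end{equation}
It follows that $\leq$ is transitive.

Let $\mathcal{K}$ be the class of finite structures $A$ such that $\delta(X) \geq F(\dim W_X)$ for every substructure $X \subseteq A$.
The zero structure is strong in every member of $\mathcal{K}$.

\begin{lem}\label{lem:class}
    \leavevmode
    \begin{enumerate}
        \item For each real $r$, the members $A$ of $\mathcal{K}$ with $\delta(A) \leq r$ have bounded size.
        \item The map $e$ is injective in every member of $\mathcal{K}$.
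        \item There are members $A$ of $\mathcal{K}$ with $\dim W_A$ arbitrarily large.
    \end{enumerate}
\end{lem}

\begin{proof}
    (1) Since $F$ is increasing and unbounded, $\dim W_A$ is bounded, and $\dim V_A \leq r+|W_A|$.

    (2) If $w \neq w'$ and $e(w) = e(w')$, then the substructure $X$ generated by $w$ and $w'$ has $\delta(X) \leq 2\alpha-1 < 0$.

    (3) Take any finite $W_A$, and let the vectors $e(w)$, for $w \neq 0$, form a basis of $V_A$.
    Every substructure $X$ has $\delta(X) \geq \alpha \dim W_X \geq F(\dim W_X)$, because $\mu(i) \leq \alpha$ for all $i$.
\end{proof}

\begin{lem}\label{lem:amalgamation}
    Let $B,C \in \mathcal{K}$, with $A \leq B$ and $A \leq C$, and let $D$ be their free amalgam over $A$.
    Then $D \in \mathcal{K}$, $B \leq D$, and $C \leq D$.
\end{lem}

\begin{proof}
    Let $X \subseteq D$ be a substructure.
    Denote its intersections with $A$, $B$, $C$ by $X_A$, $X_B$, $X_C$, and the dimensions of their $W$-sorts by $a$, $b$, $c$.
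    Write $\dim W_X = b+c-a+t$, where $t \geq 0$.
    The space $V_X$ contains $V_{X_B}+V_{X_C}$, as well as the vectors $e(w)$ for $w \in W_X \setminus (W_B \cup W_C)$, which are independent over it.
    Hence
    \begin{equation}\label{eq:amalgam}
        \delta(X) \geq \delta(X_B)+\delta(X_C)-\delta(X_A)+\alpha t.
    \end{equation}
    By \eqref{eq:strong}, we have $\delta(X_C) \geq \delta(X_A)$.
    Taking $X \supseteq B$ in \eqref{eq:amalgam}, we see that $B \leq D$, and likewise $C \leq D$.

    To prove that $\delta(X) \geq F(\dim W_X)$, we may assume by symmetry that $c \leq b$.
    Put $j = c-a$.
    The number $\delta(X_C)-\delta(X_A)$ is nonnegative and congruent to $j\alpha$ modulo $1$, so it is at least $\{j\alpha\}$.
    Thus $\delta(X) \geq F(b)+\{j\alpha\}+\alpha t$.
    Since $j \leq b$, the definition of $\mu$ gives $F(b+j)-F(b) \leq \{j\alpha\}$.
    Also, $F(b+j+t)-F(b+j) \leq \alpha t$.
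    Therefore $\delta(X) \geq F(b+j+t)$, as required.
\end{proof}

\subsection{Categoricity and stability}

By Lemma~\ref{lem:amalgamation}, Fra\"iss\'e's construction applies to $(\mathcal{K},\leq)$.
It yields a countable structure $M$ which is the union of a chain of finite strong substructures from $\mathcal{K}$, and which has the following extension property: whenever $A \leq M$ and $A \leq B \in \mathcal{K}$, there is an embedding of $B$ over $A$ onto a strong substructure of $M$.
By back-and-forth, every isomorphism between finite strong substructures of $M$ extends to an automorphism.
By Lemma~\ref{lem:class}, $W_M$ is infinite and $e$ is injective.

Let $\mathbb{M}$ be a monster model of the theory of $M$.
Its finite substructures also belong to $\mathcal{K}$.
By Lemma~\ref{lem:class} (1), only extensions of bounded size need to be examined to decide whether a finite substructure of a given isomorphism type is strong.
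So being strong is a first-order condition, and the following statement transfers from $M$ to $\mathbb{M}$:
\begin{itemize}
    \item[(*)] Every isomorphism between finite strong substructures is elementary.
\end{itemize}

\begin{lem}\label{lem:closure}
    For each finite subset $X$ of $\mathbb{M}$, there is a unique finite substructure $\cl(X)$ that minimizes $\delta$ among the finite substructures containing $X$.
    It is the smallest strong substructure containing $X$, it lies in $\operatorname{acl}(X)$, and its size is bounded in terms of $|X|$.
\end{lem}

\begin{proof}
    The substructure generated by $X$ has $\delta$-value at most $|X|$.
    So Lemma~\ref{lem:class} (1) shows that a minimizer exists and has bounded size.
    If $B$ and $C$ are minimizers, then so is $\langle B,C \rangle$ by Lemma~\ref{lem:predimension} (1), and hence $B = \langle B,C \rangle = C$ by Lemma~\ref{lem:predimension} (2).
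    The minimizer is clearly strong.
    If $A$ is strong and contains $X$, then $A \cap \cl(X)$ is a minimizer by \eqref{eq:strong}, so $\cl(X) \subseteq A$.
    Finally, $\cl(X)$ is finite and invariant under the automorphisms fixing $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:categorical}]
    By (*), the type of a finite tuple $\overline{c}$ is determined by the isomorphism type of $(\cl(\overline{c}),\overline{c})$.
    For tuples of a given length, Lemma~\ref{lem:closure} leaves finitely many possibilities.
    Hence $M$ is $\omega$-categorical.
    It has no distal expansion by Theorem~\ref{thm:obstruction}.
    It remains to prove stability, which we do by counting types.

    Fix a small model $N \prec \mathbb{M}$ and a finite tuple $\overline{c}$.
    Note that $N$ contains the closure of each of its finite subsets.
    For a finite strong substructure $A \subseteq N$, put
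    \[
        d(A) = \delta(\cl(A\overline{c}))-\delta(A) \geq 0.
    \]
    Let $A \subseteq B \subseteq N$ be finite and strong, and put $C = \cl(A\overline{c})$ and $E = \langle B,C \rangle$.
    Then $\cl(E) = \cl(B\overline{c})$, and therefore
    \begin{equation}\label{eq:three}
    \begin{split}
        d(A)-d(B) = {} & \bigl[\delta(B \cap C)-\delta(A)\bigr] \\
        & + \bigl[\delta(B)+\delta(C)-\delta(B \cap C)-\delta(E)\bigr] \\
        & + \bigl[\delta(E)-\delta(\cl(E))\bigr].
    \end{split}
    \end{equation}
    All three brackets are nonnegative.
    In particular, $d(B) \leq d(A)$.

    We can thus choose finite strong substructures $A_1 \subseteq A_2 \subseteq \dots$ of $N$ with $d(A_n) < \inf d+1/n$.
    Put $C_n = \cl(A_n\overline{c})$.
    At each step we may replace $A_n$ with $C_n \cap N$, which is strong by Lemma~\ref{lem:closure}; this does not change $C_n$.
    So we may assume that $C_n \cap N = A_n$.
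    Let $A_\infty = \bigcup_n A_n$, $C_\infty = \bigcup_n C_n$, and $E_\infty = \langle N,C_\infty \rangle$.

    \setcounter{clm}{0}
    \begin{clm}
        The structure $E_\infty$ is the free amalgam of $N$ and $C_\infty$ over $A_\infty$, and it contains the closure of each of its finite subsets.
    \end{clm}

    \begin{proof}[Proof of Claim 1]\renewcommand{\qedsymbol}{$\blacksquare_{\mathrm{Claim}}$}
        We have $N \cap C_\infty = A_\infty$.
        Moreover, $E_\infty$ is the directed union of the structures $E = \langle B,C_n \rangle$, where $B$ is finite and strong and $A_n \subseteq B \subseteq N$.
        For such $B$ and for $A = A_n$, each bracket in \eqref{eq:three} is less than $1/n$.
        The second bracket is an integer, so it vanishes, and $B$ and $C_n$ are free.
        A linear dependence involves only finitely many elements, so $N$ and $C_\infty$ are free.

        Now let $X \subseteq E_\infty$ be finite, and put $Y = \cl(X)$ and $Y_0 = Y \cap E_\infty$.
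        Suppose that $Y_0 \neq Y$.
        Then $\eta = \delta(Y_0)-\delta(Y)$ is positive by Lemma~\ref{lem:closure}.
        Choose $E = \langle B,C_n \rangle$ as above, with $1/n < \eta$ and $Y_0 \subseteq E$.
        As $E \cap Y = Y_0$, we obtain
        \[
            \delta(\cl(E)) \leq \delta(\langle E,Y \rangle) \leq \delta(E)+\delta(Y)-\delta(Y_0) = \delta(E)-\eta.
        \]
        So the third bracket in \eqref{eq:three} exceeds $1/n$, a contradiction.
    \end{proof}

    If a substructure contains the closures of its finite subsets, then these closures can be computed inside it by minimizing $\delta$.
    An isomorphism between two such substructures therefore respects closures, and is elementary by (*).
    By Claim 1, $\operatorname{tp}(\overline{c}/N)$ is thus determined by the countable set $A_\infty \subseteq N$ together with the isomorphism type over $A_\infty$ of the countable structure $(C_\infty,\overline{c})$.
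    Hence there are at most $|N|^{\aleph_0}$ types of finite tuples over $N$.
    Taking $|N| = 2^{\aleph_0}$, we conclude that the theory is stable.
\end{proof}

\end{document}
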